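\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Spectral Rigidity of Homogeneous Media]{Spectral Rigidity of Homogeneous Elastic and Electromagnetic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the Ambarzumyan--Borg problem for the Maxwell and Lam\'e systems with periodic isotropic coefficients: if such a medium has the dispersion relation of a homogeneous medium, then it is homogeneous. The coefficients need only be bounded and measurable, and the homogeneous medium may be anisotropic. The proof rests on a sharp sum rule for the group velocities of Bloch waves. For smooth media we find two cases in which the periodic spectrum alone is enough, namely isotropic electromagnetic media, and elastic media of variable density with an arbitrary constant stiffness tensor in dimension $3$ or at least $5$. In both cases the second heat coefficient is a definite quadratic form in the gradients of the coefficients.
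\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Inverse spectral theory began with the theorems of Ambarzumyan \cite{amb} and Borg \cite{borg}, which recognize a constant potential from a spectrum. For periodic Schr\"odinger operators in higher dimensions the natural datum is the dispersion relation, that is, the collection of Bloch eigenvalues as functions of the quasimomentum. Much is known about what it determines \cite{ert, kt, kuc}. Less is known when the unknown coefficients are in the leading part of the operator. The spectrum of the Laplacian detects flatness in dimension at most six \cite{tan}, and near a flat metric in any dimension \cite{kuw}; see \cite{dh} for a survey. For the scalar wave equation, the first dispersive correction to the lowest band has a sign \cite{cov}. For spherically symmetric bodies there are results on rigidity under deformations \cite{hik}.

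Here we consider the corresponding question for electromagnetic and elastic waves. Can a periodic composite of isotropic materials have exactly the dispersion relation of a homogeneous medium? This happens in dimension one, and for Maxwell's equations it also happens if the constituents are allowed to be anisotropic \cite{wp}. We prove that it does not happen for isotropic electromagnetic media in dimension three, nor for isotropic elastic media in any dimension $d\geq 2$. All the material parameters may vary, and no continuity, symmetry or smallness is assumed. We know of no earlier answer to the question, even for smooth coefficients.

We then ask whether the spectrum at quasimomentum zero is already enough. For smooth media we show that it is, for Maxwell's equations and, if $d=3$ or $d\geq5$, for elasticity with variable density. In the plane we get the latter result when the lattice and the stiffness are known. We do not decide whether one spectrum suffices when the density and both Lam\'e parameters vary.

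Several of the tools are borrowed. Bessel's inequality for coherent states is a standard device of semiclassical analysis (see \cite{lieb}). The phase space description of symmetric systems is that of \cite{gmmp, rpk}, and the velocities of Bloch waves were compared with classical velocities by Asch and Knauf \cite{ak}. To find the sign of a heat coefficient we express it through a function of a modular operator. This was done by Fathizadeh and Khalkhali \cite{fk} for the Einstein--Hilbert action of noncommutative four-tori, and by Connes and Moscovici \cite{cm} for the determinant on two-tori. In our case the modular operator belongs to the principal symbol, and the conformal factor is scalar.

The paper is arranged as follows. In Section \ref{PM} we write both systems in first order form and define group velocities. In Section \ref{SR} we prove a sharp upper bound for the sum of their $d$-th powers. In Section \ref{RD} we show that homogeneous media satisfy the opposite bound, and we deduce the main result, Theorem \ref{main}. In Section \ref{HC} we compute second heat coefficients, determine their signs, and obtain the results on a single spectrum, Theorems \ref{density} and \ref{maxwell}.

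\section{Periodic Media} \label{PM}

This section fixes the setting and collects elementary facts about Bloch eigenvalues.

\subsection{Symmetric systems.}

Let $d\geq2$, let $\Gamma\subset\R^d$ be a lattice, and let $\T=\R^d/\Gamma$. The dual lattice $\Gamma^*$ consists of those $\gamma$ for which $e^{i\gamma\cdot x}$ is $\Gamma$-periodic. We put $D=-i\nabla$ and
\[
\kappa=(2\pi)^{-d}\,\mathrm{Vol}\{\xi\in\R^d;\ |\xi|\leq1\}.
\]
Let $A(\xi)=\sum_l\xi_lA_l$, where the $A_l$ are Hermitian $n\times n$ matrices, and assume that the rank of $A(\xi)$ is constant and nonzero for $\xi\neq0$. Since $A(-\xi)=-A(\xi)$ and the unit sphere is connected, $A(\xi)$ has the same number $r$ of positive and of negative eigenvalues.

A \emph{medium} is a measurable function $M$ from $\T$ to the Hermitian $n\times n$ matrices such that $m_0\leq M(x)\leq m_1$ for some constants $m_0,m_1>0$. It is \emph{homogeneous} if $M$ is constant almost everywhere. A Bloch wave with quasimomentum $k\in\R^d$ and frequency $\omega$ is a nonzero solution of
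\begin{equation}\label{bloch}
A(D+k)U=\omega MU,\qquad U\in L^2(\T;\C^n).
\end{equation}
We write
\[
S(x,\xi)=M(x)^{-1/2}A(\xi)M(x)^{-1/2}.
\]

\begin{definition}
A medium has \emph{isotropic speeds} if the distinct positive eigenvalues of $S(x,\xi)$ are of the form
\[
c_1(x)|\xi|<\dots<c_p(x)|\xi|,
\]
with constant multiplicities $n_1,\dots,n_p$, and the differences $c_{a+1}-c_a$ are bounded below by a positive constant.
\end{definition}

In this case $\sum n_a=r$, the $c_a$ are bounded above and bounded away from zero, and the negative eigenvalues are $-c_a(x)|\xi|$. We are concerned with two examples.

For \emph{Maxwell's equations}, $d=3$, $U=(E,H)$, and
\[
A(\xi)(E,H)=(-\xi\times H,\ \xi\times E).
\]
An \emph{isotropic electromagnetic medium} is given by $M(E,H)=(\varepsilon E,\mu H)$, where the scalar functions $\varepsilon,\mu$ lie between two positive constants. It has one speed $(\varepsilon\mu)^{-1/2}$, of multiplicity two.

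For \emph{elasticity}, $U=(v,\sigma)$, where $v\in\C^d$ and $\sigma$ is a symmetric $d\times d$ matrix. Writing $v\odot\xi=\frac12(v\otimes\xi+\xi\otimes v)$, we have
\[
A(\xi)(v,\sigma)=-(\sigma\xi,\ v\odot\xi),\qquad M(v,\sigma)=(\rho v,\ \mathsf C^{-1}\sigma),
\]
where $\rho$ is the density and $\mathsf C$ is the stiffness tensor. An \emph{isotropic elastic medium} has $\mathsf C\eta=\lambda(\tr\eta)I+2\mu\eta$, where $\rho$, $\mu$ and $d\lambda+2\mu$ lie between two positive constants. Its speeds are
\[
c_S=\sqrt{\mu/\rho},\qquad c_P=\sqrt{(\lambda+2\mu)/\rho},
\]
with multiplicities $d-1$ and $1$. They are uniformly separated because $\lambda+\mu\geq\lambda+2\mu/d$.

\subsection{Bloch eigenvalues and group velocities.}

The operator $H_k=M^{-1}A(D+k)$ is selfadjoint for the inner product $\int_\T\langle U,MU'\rangle$. Bloch waves will always be normalized with respect to this inner product. The letter $C$ denotes constants that may change from line to line.

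\begin{lemma}\label{count}
The nonzero spectrum of $H_k$ is discrete. It is bounded away from zero, locally uniformly in $k\notin\Gamma^*$. For $\Lambda\geq1$ the number of eigenvalues in $(0,\Lambda]$ is at most $C\Lambda^d$, uniformly in $k$.

\begin{proof}
Let $\Pi$ be the Fourier multiplier which projects the coefficient of $e^{i\gamma\cdot x}$ orthogonally onto the range of $A(\gamma+k)$. If $U$ is orthogonal to the kernel of $H_k$, then $\Pi MU=MU$. Hence, in the usual $L^2$ norm,
\[
m_0\|U\|^2\leq\int_\T\langle \Pi U,MU\rangle\leq m_1\|\Pi U\|\,\|U\|.
\]
Since the rank of $A$ is constant, we also have
\[
\|\,|D+k|\,\Pi U\|\leq C\|H_kU\|.
\]
These two inequalities show that $H_k$ has compact resolvent on the orthogonal complement of its kernel, and that its nonzero eigenvalues satisfy $|\omega|\geq C^{-1}\mathrm{dist}(k,\Gamma^*)$. On the span of the eigenvectors with eigenvalues in $(0,\Lambda]$, the map $\Pi$ is injective and $\|\,|D+k|\,\Pi U\|\leq C\Lambda\|\Pi U\|$. So the dimension of this span is at most the number of $\gamma\in\Gamma^*$ with $|\gamma+k|\leq C\Lambda$.
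\end{proof}
\end{lemma}

Let $\omega_1(k)\leq\omega_2(k)\leq\cdots$ be the positive eigenvalues, counted with multiplicity. These functions form the \emph{dispersion relation} of the medium, and the sequence $\omega_j(0)$ is its \emph{periodic spectrum}. Since $H_k-H_{k'}=M^{-1}A(k-k')$ is bounded, the $\omega_j$ are locally Lipschitz off $\Gamma^*$. We call $k\notin\Gamma^*$ \emph{regular} if every $\omega_j$ is differentiable at $k$. Almost every $k$ is regular.

\begin{lemma}\label{HF}
If $k$ is regular and $U$ is any normalized Bloch wave of frequency $\omega_j(k)$, then
\begin{equation}\label{flux}
\partial_l\omega_j(k)=\int_\T\langle U,A_lU\rangle\,dx.
\end{equation}
In particular $|\nabla\omega_j(k)|\leq C$, uniformly in $j$ and $k$.

\begin{proof}
Compress $M^{-1}A_l$ to the eigenspace. By analytic perturbation theory \cite{kato}, the eigenvalues of this compression in increasing order are the right derivatives, in the variable $k_l$, of the ordered eigenvalues that meet at $\omega_j(k)$. In decreasing order they are the left derivatives. At a regular point the two lists agree, so the compression is a scalar.
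\end{proof}
\end{lemma}

\section{A Sum Rule for Group Velocities} \label{SR}

Throughout this section the medium has isotropic speeds and $k$ is a fixed regular point. We abbreviate $\omega_j=\omega_j(k)$ and $\nabla\omega_j=\nabla\omega_j(k)$. All sums over $j$ run over the indices with $\omega_j\leq\Lambda$.

\subsection{Energy densities in phase space.}

The next lemma distributes the energy of each Bloch wave over positions and wave types. It says that the group velocity is at most the mean of the local speed, and that there is a limit to the total energy of each type at each point.

\begin{lemma}\label{densities}
For every large $\Lambda$ there are measurable functions $p_{j,a}\geq0$ on $\T$ and numbers $e_j\geq0$ such that
\begin{gather}
\sum_a\int_\T p_{j,a}\,dx\leq1,\label{mass}\\
\sum_jp_{j,a}(x)\leq n_a\,\kappa\,\Lambda^d\,c_a(x)^{-d},\label{pauli}\\
|\nabla\omega_j|\leq\sum_a\int_\T c_a\,p_{j,a}\,dx+e_j,\label{speed}
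\end{gather}
and $\sum_je_j=o(\Lambda^d)$ as $\Lambda\to\infty$.

\begin{proof}
Choose orthonormal Bloch waves $U_j$, and put $u_j(y)=e^{ik\cdot y}U_j(y)$. Then $A(D)u_j=\omega_jMu_j$ on $\R^d$. Fix a real $g\in C_c^\infty(\R^d)$ with $\int g^2=1$, and define
\[
g_{x,\xi}(y)=\Lambda^{d/4}g\big(\Lambda^{1/2}(y-x)\big)e^{i\xi\cdot y},\qquad
\mathcal Gf(x,\xi)=\int_{\R^d}\overline{g_{x,\xi}(y)}f(y)\,dy.
\]
Let $dm=(2\pi)^{-d}dx\,d\xi$, where $x$ runs over a fundamental domain and $\xi$ over $\R^d$. By Plancherel's theorem, $\mathcal G$ is an isometry from the functions with quasimomentum $k$, normed in $L^2$ of a fundamental domain, into $L^2(dm)$. Put
\[
Z_j=\mathcal Gu_j,\qquad W_j=\mathcal G(M^{1/2}u_j),\qquad Y_j=\mathcal G(Mu_j).
\]

For large $\Lambda$ the support of $g_{x,\xi}$ lies in a fundamental domain, on which the functions $M^{1/2}u_j$ are orthonormal. Bessel's inequality, applied to $g_{x,\xi}\,z$ with $z\in\C^n$, gives
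\begin{equation}\label{bessel}
\sum_j|\langle z,W_j(x,\xi)\rangle|^2\leq|z|^2.
\end{equation}
In the same way $\sum_j|Z_j|^2\leq C$. Applied to the functions $(M(y)^{\pm1/2}-M(x)^{\pm1/2})g_{x,\xi}(y)z$, it gives
\begin{equation}\label{freeze}
\sum_j\Big(|Z_j-M(x)^{-1/2}W_j|^2+|Y_j-M(x)^{1/2}W_j|^2\Big)\leq C\delta(x),
\end{equation}
where
\[
\delta(x)=\int g(y)^2\,|M(x+\Lambda^{-1/2}y)-M(x)|^2\,dy.
\]
Translations are continuous in $L^2$, so $\int_\T\delta\to0$ as $\Lambda\to\infty$.

Testing the equation for $u_j$ against $g_{x,\xi}$, we get
\[
A(\xi)Z_j=\omega_jY_j+R_j.
\]
Here $R_j$ is, up to a factor of modulus $\Lambda^{1/2}$, the sum over $l$ of the transforms of $A_lu_j$ with $\partial_lg$ in place of $g$. By Plancherel's theorem and Bessel's inequality, $\|R_j\|_{L^2(dm)}^2\leq C\Lambda$ and $\sum_j|R_j|^2\leq C\Lambda$. Consequently
\begin{equation}\label{tail}
\|A(\xi)Z_j\|_{L^2(dm)}\leq C\Lambda,
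\end{equation}
and, by \eqref{freeze},
\begin{equation}\label{shell}
\sum_j|(S(x,\xi)-\omega_j)W_j|^2\leq C(|\xi|^2+\Lambda^2)\delta(x)+C\Lambda.
\end{equation}

Let $\pi_a(x,\xi)$, $-p\leq a\leq p$, be the orthogonal eigenprojection of $S(x,\xi)$ for the eigenvalue $c_a(x)|\xi|$, where $c_0=0$ and $c_{-a}=-c_a$. For $a\geq1$ we define
\[
p_{j,a}(x)=(2\pi)^{-d}\int_{c_a(x)|\xi|\leq\Lambda}|\pi_aW_j|^2\,d\xi.
\]
Then \eqref{mass} holds because $\|W_j\|_{L^2(dm)}=1$. By \eqref{bessel} we have $\sum_j|\pi_aW_j|^2\leq n_a$, which gives \eqref{pauli}. Let $e_j$ be the least nonnegative number for which \eqref{speed} holds. To estimate it we start from \eqref{flux}, in the form
\[
\partial_l\omega_j=\int\langle Z_j,A_lZ_j\rangle\,dm.
\]
Fix $K>1$ and split the integral into three parts.

\emph{The part $|\xi|>K\Lambda$.} The projection $\pi$ onto the kernel of $A(\xi)$ is smooth in $\xi\ne0$. Differentiating $A\pi=0$ shows that $\pi A_l\pi=0$. Hence
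\[
|\langle Z,A_lZ\rangle|\leq C|Z|\,|(1-\pi)Z|\leq C|Z|\,|A(\xi)Z|/|\xi|.
\]
By \eqref{tail} this part is at most $C/K$ for each $j$. By Lemma \ref{count}, its total contribution to $\sum e_j$ is at most $C\Lambda^d/K$.

\emph{The part $|\xi|<\Lambda/K$.} Since $\sum_j|Z_j|^2\leq C$, the total contribution is at most $C\Lambda^d/K^d$.

\emph{The part $\Lambda/K\leq|\xi|\leq K\Lambda$.} Call a family of integrands negligible if the sum over $j$ of their absolute values is at most $C_K(\delta(x)+\Lambda^{-1})^{1/2}$. Such a family contributes $o(\Lambda^d)$. By \eqref{freeze} and the Cauchy--Schwarz inequality, $\langle Z_j,A_lZ_j\rangle$ differs by a negligible family from
\begin{equation}\label{blocks}
\langle W_j,(\partial_{\xi_l}S)W_j\rangle=\sum_{a,b}\langle\pi_aW_j,(\partial_{\xi_l}S)\pi_bW_j\rangle.
\end{equation}
By \eqref{bessel} and \eqref{shell}, a term of this sum is negligible wherever one of the numbers $c_a|\xi|$, $c_b|\xi|$ has distance at least $\Lambda/C_K$ from $\omega_j$. This disposes of the terms with $a\neq b$, because the speeds are uniformly separated. It also disposes of the terms with $a=b<0$, and of those with $a=b>0$ in the region $c_a|\xi|>(1+1/K)\Lambda$.

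Differentiating $S\pi_a=c_a|\xi|\pi_a$ shows that the diagonal terms of \eqref{blocks} are
\[
c_a(x)\,\frac{\xi_l}{|\xi|}\,|\pi_aW_j|^2.
\]
The term with $a=0$ vanishes. For $a>0$, the shell $\Lambda<c_a|\xi|\leq(1+1/K)\Lambda$ contributes at most $C\Lambda^d/K$ in total, by \eqref{bessel}. What remains of $\nabla\omega_j$ is a vector of length at most $\sum_a\int c_ap_{j,a}$.

Altogether $\limsup\Lambda^{-d}\sum_je_j\leq C/K$, with $C$ independent of $K$. Since the $e_j$ do not depend on $K$, the lemma follows.
\end{proof}
\end{lemma}

\subsection{The sum rule.}

The power $d$ of the speed cancels the factor $c_a^{-d}$ in \eqref{pauli}. This leads to a bound that does not depend on the medium, together with a correction term.

\begin{theorem}\label{sumrule}
Let the medium have isotropic speeds, let $k$ be regular, and put $c_*=\sup_j|\nabla\omega_j(k)|$. Then
\[
\limsup_{\Lambda\to\infty}\ \Lambda^{-d}\sum_{\omega_j(k)\leq\Lambda}|\nabla\omega_j(k)|^d
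\ \leq\ r\kappa|\T|-\kappa\sum_{a=1}^pn_a\int_\T\Big(1-\frac{c_*}{c_a(x)}\Big)_+^d\,dx.
\]

\begin{proof}
For $c\geq0$ and $0\leq w\leq c_*$ we have
\begin{equation}\label{convex}
w^d+d\,w^{d-1}(c-w)\leq c^d-(c-c_*)_+^d.
\end{equation}
For $c\leq c_*$ this is the convexity of $c^d$. For $c>c_*$ it follows from the binomial expansion of $(w+(c-w))^d$, since $d\geq2$ and $c-w\geq c-c_*$.

By \eqref{mass}, the images of the measures $p_{j,a}\,dx$ under the maps $c_a$, together with a suitable mass at $c=0$, add up to a probability measure on $[0,\infty)$. We integrate \eqref{convex} against it with $w=|\nabla\omega_j|$. Using \eqref{speed}, we obtain
\[
|\nabla\omega_j|^d\leq\sum_a\int_\T\big(c_a^d-(c_a-c_*)_+^d\big)p_{j,a}\,dx+d\,c_*^{d-1}e_j.
\]
The function multiplying $p_{j,a}$ is nonnegative and independent of $j$. It remains to sum over $j$ and apply \eqref{pauli}.
\end{proof}
\end{theorem}

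\section{Rigidity of the Dispersion Relation} \label{RD}

We now compare a medium with isotropic speeds to a homogeneous medium $M_0$ for the same system $A$ and the same lattice. The positive definite matrix $M_0$ is arbitrary.

\subsection{The case of equality.}

\begin{proposition}\label{equality}
Suppose that $M$ has isotropic speeds and has the same dispersion relation as $M_0$. Then there is a constant $c_*>0$ such that $c_p(x)\leq c_*$ almost everywhere. Moreover, for almost every unit vector $e$ there is a nonzero $U\in L^2(\T;\C^n)$ with
\begin{equation}\label{plane}
A(D)U=0,\qquad A(e)U=c_*MU.
\end{equation}

\begin{proof}
Let $\tau_1(\xi)\leq\dots\leq\tau_r(\xi)$ be the positive eigenvalues of $M_0^{-1}A(\xi)$. They are Lipschitz and positively homogeneous of degree one. By assumption, for $k\notin\Gamma^*$ the $\omega_j(k)$ are the numbers $\tau_b(\gamma+k)$, $\gamma\in\Gamma^*$, in increasing order. For almost every $k$ their gradients are the corresponding vectors $\nabla\tau_b(\gamma+k)$. Indeed, by Lemma \ref{HF} and its analogue for matrices, both are given by \eqref{flux} for a plane wave of $M_0$.

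It follows that the mean of $\Lambda^{-d}\sum_{\omega_j\leq\Lambda}|\nabla\omega_j|^d$ over $k\in\R^d/\Gamma^*$ does not depend on $\Lambda$, and equals
\[
I=\frac{|\T|}{(2\pi)^d}\sum_{b=1}^r\int_{\tau_b\leq1}|\nabla\tau_b|^d\,d\xi.
\]
By Lemmas \ref{count} and \ref{HF}, the functions being averaged are uniformly bounded for $\Lambda\geq1$. So Theorem \ref{sumrule} and Fatou's lemma give $I\leq r\kappa|\T|$.

On the other hand, the radial derivative of $\tau_b$ is $\tau_b/|\xi|$, and in polar coordinates
\[
\int_{\tau_b\leq1}\Big(\frac{\tau_b(\xi)}{|\xi|}\Big)^dd\xi
=\int_{\mathbb S^{d-1}}\tau_b(\theta)^d\,\frac{\tau_b(\theta)^{-d}}{d}\,d\theta=(2\pi)^d\kappa.
\]
Thus $I\geq r\kappa|\T|$, and equality forces $\nabla\tau_b$ to be radial almost everywhere. Therefore $\tau_b(\xi)=c_b^0|\xi|$ with constants $c_b^0$. We put $c_*=c_r^0$.

For almost every $k$ we now have $\sup_j|\nabla\omega_j(k)|=c_*$. Counting lattice points in balls shows that
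\[
\lim_{\Lambda\to\infty}\Lambda^{-d}\sum_{\omega_j(k)\leq\Lambda}|\nabla\omega_j(k)|^d=r\kappa|\T|.
\]
So the correction term in Theorem \ref{sumrule} vanishes, which means that $c_p\leq c_*$ almost everywhere. Equivalently, the matrix $c_*M(x)-A(e)$ is nonnegative for almost every $x$ and every unit vector $e$.

For such a $k$, put $e=k/|k|$. The number $\tau_r(k)=c_*|k|$ is a Bloch eigenvalue with gradient $c_*e$. Let $U$ be a normalized Bloch wave of the medium $M$ with this frequency. By Lemma \ref{HF},
\[
\int_\T\langle U,(c_*M-A(e))U\rangle\,dx=0.
\]
Since the matrix is nonnegative, $A(e)U=c_*MU$ almost everywhere. Equation \eqref{bloch} now reads $A(D+k)U=c_*|k|MU=A(k)U$, that is, $A(D)U=0$.
\end{proof}
\end{proposition}

\subsection{The Ambarzumyan--Borg theorem for composites.}

\begin{theorem}\label{main}
Let $M$ be an isotropic electromagnetic medium in dimension $3$, or an isotropic elastic medium in dimension $d\geq2$, with bounded measurable periodic coefficients. If $M$ has the dispersion relation of a homogeneous medium, isotropic or not, then $M$ is homogeneous.

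\begin{proof}
In Proposition \ref{equality} we may choose $e$ neither parallel nor orthogonal to any nonzero vector of $\Gamma^*$.

For Maxwell's equations, \eqref{plane} says that
\[
\operatorname{curl}E=\operatorname{curl}H=0,\qquad c_*\varepsilon E=-e\times H,\qquad c_*\mu H=e\times E.
\]
For $\gamma\neq0$, the Fourier coefficients $\hat E(\gamma)$ and $\hat H(\gamma)$ are therefore parallel to $\gamma$ and orthogonal to $e$. So they vanish, and $E$ and $H$ are constant. Both are nonzero, since the vanishing of one implies that of the other. As $\varepsilon E$ and $\mu H$ are constant too, so are $\varepsilon$ and $\mu$.

For elasticity, \eqref{plane} says that the symmetrized gradient of $v$ vanishes, and that
\[
\operatorname{div}\sigma=0,\qquad c_*\rho v=-\sigma e,\qquad c_*\sigma=-\mathsf C(v\odot e).
\]
The periodic field $v$ is thus constant, and it is nonzero by the last equation. Eliminating $\sigma$, we get
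\[
c_*^2\rho\,v=\mu v+(\lambda+\mu)(v\cdot e)e.
\]
Since $c_S<c_P\leq c_*$, the component of $v$ orthogonal to $e$ vanishes, and then $c_*^2\rho=\lambda+2\mu$. Now $\sigma$ is a nonzero constant multiple of $\lambda I+2\mu\,e\otimes e$, and $\operatorname{div}\sigma=0$ becomes
\[
\hat\lambda(\gamma)\,\gamma+2\hat\mu(\gamma)\,(\gamma\cdot e)\,e=0,\qquad\gamma\in\Gamma^*.
\]
By the choice of $e$, we have $\hat\lambda(\gamma)=\hat\mu(\gamma)=0$ for $\gamma\neq0$. So $\lambda$ and $\mu$ are constant, and hence so is $\rho$.
\end{proof}
\end{theorem}

\begin{remark}
The dimension must be at least two. For $d=1$, $A(\xi)=\xi\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and any scalar $M$, the frequencies are $|\gamma+k|$ divided by the mean of $M$. For Maxwell's equations the isotropy of $M$ is also necessary. If $F$ is a diffeomorphism of $\R^3$ such that $F(x)-x$ is periodic, then pulling back the fields by $F$ shows that the medium $\varepsilon=\mu=\det(F')(F'^{\,t}F')^{-1}$ has the dispersion relation of the vacuum (cf. \cite{wp}).
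\end{remark}

\section{Heat Coefficients and the Periodic Spectrum} \label{HC}

In this section the coefficients are smooth, and only the periodic spectrum is given.

\subsection{Small time expansions.}

We use the following standard facts \cite{gil, bo}. Let $P$ be a selfadjoint system of second order on a closed manifold of dimension $d$, with positive definite principal symbol. For a smooth function $f$,
\begin{equation}\label{heat}
\Tr(fe^{-tP})\sim\sum_{j\geq0}t^{j-d/2}a_{2j}(f,P),\qquad a_{2j}(f,P)=\int f\alpha_{2j}\qquad(t\to0).
\end{equation}
The density $\alpha_{2j}$ is obtained from the term of order $-2-2j$ in the symbol of the resolvent. The expansion may be differentiated with respect to $t$, and with respect to a parameter on which $P$ depends smoothly. If $P=\nabla^*\nabla+V$ acts on a Hermitian bundle over a Riemannian manifold with scalar curvature $R$, then
\begin{equation}\label{laplace}
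\Tr(e^{-tP})=(4\pi t)^{-d/2}\int\tr\Big(1+t\big(\tfrac16R-V\big)\Big)\,d\mathrm{vol}+O(t^{2-d/2}).
\end{equation}

For a homogeneous medium on any flat torus,
\begin{equation}\label{flat}
\sum_je^{-t\omega_j(0)^2}=\mathrm{const}\cdot t^{-d/2}-r+O(t^\infty).
\end{equation}
This is the Poisson summation formula for the Schwartz function $\tr e^{-S(\xi)^2}-(n-2r)$.

\subsection{The second coefficient for a variable density.}

Let $L(\x)$ be a Hermitian $N\times N$ matrix whose entries are quadratic forms in $\xi$, and assume that it is positive definite for $\xi\neq0$. The example we have in mind is $L(\xi)v=\mathsf C(v\odot\xi)\xi$, with an arbitrary constant stiffness tensor $\mathsf C$. For the density $\rho=e^h$, the numbers $\omega_j(0)^2$ are then the nonzero eigenvalues of
\[
P_h=e^{-h/2}L(D)e^{-h/2}.
\]
Heat coefficients of operators with nonscalar principal symbol are studied in general in \cite{ab}. We need a formula that displays the sign. Put $s=d/2-1$ and
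\begin{equation}\label{T}
T_s(z)=\frac{1}{\sinh^2z}\Big(\coth z\ \frac{\sinh sz}{s}-\cosh sz\Big),
\end{equation}
extended by continuity to $z=0$ and to $s=0$. For $\theta\in\mathbb S^{d-1}$ consider the modular operator $\Delta_\theta(X)=L(\theta)^{-1}XL(\theta)$, which is positive for the Hilbert--Schmidt inner product. For $q\in\R^d$ let $\partial_q=q\cdot\nabla_\xi$, and define
\[
B_q(\theta)=L(\theta)^{-(s+2)/4}\,(\partial_qL)(\theta)\,L(\theta)^{-(s+2)/4},
\]
\begin{equation}\label{Q}
Q(q)=\sum_{i,l}Q^{il}q_iq_l=\frac{\Gamma(d/2)}{16(2\pi)^d}\int_{\mathbb S^{d-1}}
\tr\Big(B_q\ T_s\big(\tfrac12\log\Delta_\theta\big)(B_q)\Big)\,d\theta.
\end{equation}

\begin{proposition}\label{a2}
The second heat density of $P_h$ is
\[
\alpha_2=-e^{sh}\sum_{i,l}Q^{il}\big(2\,\partial_i\partial_lh+s\,\partial_ih\,\partial_lh\big).
\]
In particular, $a_2(1,P_h)=s\int_\T e^{sh}Q(\nabla h)\,dx$.

\begin{proof}
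Every term of order $-4$ in the symbol of the resolvent carries exactly two derivatives in $x$. Adding a constant $c$ to $h$ multiplies $P_h$ by $e^{-c}$, and hence $\alpha_2$ by $e^{sc}$. Therefore
\[
\alpha_2=e^{sh}\sum_{i,l}\big(\beta^{il}\partial_i\partial_lh+\tilde\beta^{il}\partial_ih\,\partial_lh\big)
\]
for two constant quadratic forms $\beta,\tilde\beta$. As in \cite{bo}, the identity
\[
\partial_\epsilon\Tr(e^{-tP_{\epsilon h}})=-t\,\partial_t\Tr(he^{-tP_{\epsilon h}})
\]
gives $\partial_\epsilon a_2(1,P_{\epsilon h})=s\,a_2(h,P_{\epsilon h})$. Comparing the terms linear in $\epsilon$ and integrating by parts, we find
\[
2\int(\tilde\beta-s\beta)(\nabla h)=-s\int\beta(\nabla h)
\]
for every $h$. Thus $\tilde\beta=s\beta/2$, and it remains to show that $\beta=-2Q$.

Take $h=\cos(q\cdot x)$ with $0\neq q\in\Gamma^*$, and put
\[
J(t)=\partial_\epsilon|_{\epsilon=0}\Tr(he^{-tP_{\epsilon h}}).
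\]
By \eqref{heat}, the coefficient of $t^{-s}$ in $J(t)$ is $-|\T|\beta(q)/2$. Let $f_a(\xi)$ be an orthonormal eigenbasis of $L(\xi)$, with eigenvalues $l_a(\xi)$. Duhamel's formula gives
\[
J(t)=\frac12\sum_{\xi\in\Gamma^*}\sum_{a,b}|\langle f_a(\xi),f_b(\xi+q)\rangle|^2\,\Phi\big(t\,l_a(\xi),t\,l_b(\xi+q)\big),
\]
where
\[
\Phi(x,y)=\frac{x+y}2\int_0^1e^{-ux-(1-u)y}\,du.
\]
Since $\Phi$ is smooth and symmetric, Taylor's formula shows that
\[
\Phi(x,y)=\tfrac12\big(xe^{-x}+ye^{-y}\big)+(x-y)^2\,\Theta(x,y),
\]
where $\Theta$ is continuous and $|\Theta(x,y)|\leq C(1+x+y)e^{-\min(x,y)}$ for $x,y\geq0$.

The first summand contributes $\frac12\sum_\xi\tr\big(tL(\xi)e^{-tL(\xi)}\big)$ to $J(t)$. By Poisson summation this is a multiple of $t^{-d/2}$, up to $O(t^\infty)$. The second summand contributes
\[
\frac{t^2}2\sum_{\xi\in\Gamma^*}\sum_{a,b}\big|\big\langle f_a(\xi),(L(\xi+q)-L(\xi))f_b(\xi+q)\big\rangle\big|^2\,
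\Theta\big(t\,l_a(\xi),t\,l_b(\xi+q)\big).
\]
The sum over $a,b$ is given by the functional calculus of left multiplication by $tL(\xi)$ and right multiplication by $tL(\xi+q)$, so it depends continuously on these two matrices. In the variable $\eta=\sqrt t\,\xi$ we thus have a Riemann sum with a Gaussian majorant. Letting $t\to0$ and comparing the coefficients of $t^{-s}$, we get
\begin{equation}\label{beta}
-\beta(q)=(2\pi)^{-d}\int_{\R^d}\sum_{a,b}|\langle f_a,(\partial_qL)f_b\rangle|^2\,\Theta(l_a,l_b)\,d\eta.
\end{equation}

For $x/y=e^{2z}$ we have
\begin{align*}
\int_0^\infty u^{s-1}\Phi(ux,uy)\,du
&=\Gamma(s+1)\,\frac{x+y}2\int_0^1\big(ux+(1-u)y\big)^{-s-1}du\\
&=\Gamma(s+1)\,(xy)^{-s/2}\coth z\ \frac{\sinh sz}s.
\end{align*}
The same integral of $\frac12(xe^{-x}+ye^{-y})$ in place of $\Phi$ is $\Gamma(s+1)(xy)^{-s/2}\cosh sz$. Since $(x-y)^2=4xy\sinh^2z$, it follows that
\[
\int_0^\infty u^{d+1}\,\Theta(u^2x,u^2y)\,du=\frac{\Gamma(d/2)}8\,(xy)^{-1-s/2}\,T_s(z).
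\]
In polar coordinates, \eqref{beta} therefore becomes $\beta(q)=-2Q(q)$. Two quadratic forms that agree on $\Gamma^*$ are equal.
\end{proof}
\end{proposition}

Let us examine the function $T_s$. It is even, and differentiating $T_s(z)\sinh^3z$ gives the representation
\begin{equation}\label{sign}
T_s(z)=\frac{1-s^2}{\sinh^3z}\int_0^z\sinh u\ \frac{\sinh su}s\,du.
\end{equation}
Hence $T_s$ is everywhere positive for $d=2,3$, vanishes identically for $d=4$, and is everywhere negative for $d\geq5$. Near the origin,
\[
T_s(z)=(1-s^2)\Big(\frac13+\frac{s^2-4}{30}z^2+O(z^4)\Big).
\]
In dimensions two and three we have, respectively,
\[
T_0(z)=\frac{z\cosh z-\sinh z}{\sinh^3z},\qquad T_{1/2}(z)=\frac1{4\cosh^3(z/2)}.
\]

\begin{remark}
For $L(\xi)=|\xi|^2$, only the value $T_s(0)$ enters, and
\[
a_2(1,P_h)=(4\pi)^{-d/2}\,\frac{(d-2)(4-d)}{48}\int_\T e^{sh}|\nabla h|^2\,dx.
\]
This agrees with \eqref{laplace} for the conformal Laplacian of the metric $e^h dx^2$, which is unitarily equivalent to $P_h$.
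\end{remark}

\subsection{Hearing a constant density.}

\begin{theorem}\label{density}
Consider an elastic medium on $\T$ with an arbitrary constant stiffness tensor and a smooth density $\rho$.

\textnormal{(i)} Let $d=3$ or $d\geq5$. If the periodic spectrum is that of a homogeneous medium on some flat $d$-torus, then $\rho$ is constant.

\textnormal{(ii)} Let $d=2$. If the periodic spectrum is that of a homogeneous medium on $\T$ with the same stiffness tensor, then $\rho$ is constant.

\begin{proof}
For $q\neq0$ and $\theta=q/|q|$ we have $(\partial_qL)(\theta)=2|q|L(\theta)\neq0$, so $B_q$ does not vanish identically. By \eqref{Q} and \eqref{sign}, the form $Q$ is positive definite for $d=2,3$ and negative definite for $d\geq5$.

In case (i), formula \eqref{flat} gives $a_2(1,P_h)=0$. Since $s\neq0$, Proposition \ref{a2} gives $\nabla h=0$.

In case (ii) we use the determinant, as in \cite{ops, cm}. Let $\zeta_h$ be the zeta function formed with the nonzero eigenvalues of $P_h$. The kernel of $P_h$ consists of the constant vectors multiplied by $e^{h/2}$. From $\partial_\epsilon\zeta_{\epsilon h}(z)=z\Tr(hP_{\epsilon h}^{-z})$, where the power is taken to be zero on the kernel, we obtain
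\[
\partial_\epsilon\zeta_{\epsilon h}'(0)=a_2(h,P_{\epsilon h})-N\,\frac{\int he^{\epsilon h}}{\int e^{\epsilon h}}.
\]
By Proposition \ref{a2}, $a_2(h,P_{\epsilon h})=2\epsilon\int Q(\nabla h)$. Integrating over $0\leq\epsilon\leq1$, we get
\[
\zeta_h'(0)=\zeta_0'(0)-N\log\bar\rho+\int_\T Q(\nabla h)\,dx,
\]
where $\bar\rho$ is the mean of $\rho$. Since $a_0(1,P_h)=\bar\rho\,a_0(1,P_0)$, the homogeneous medium has density $\bar\rho$. The two media have the same zeta function, so $\int Q(\nabla h)=0$, and $h$ is constant.
\end{proof}
\end{theorem}

\subsection{Hearing a homogeneous dielectric.}

For Maxwell's equations both parameters may vary. We reduce the computation to operators of Laplace type in the optical metric; see \cite{bkv} for heat coefficients in a dielectric obtained by a reduction of this kind.

\begin{theorem}\label{maxwell}
For a smooth isotropic electromagnetic medium on $\T$, with refractive index $\nu=\sqrt{\varepsilon\mu}$ and impedance $Z=\sqrt{\mu/\varepsilon}$, we have
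\[
\sum_je^{-t\omega_j(0)^2}=\frac1{(4\pi t)^{3/2}}\int_\T\Big(2\nu^3-t\nu\big(\tfrac43|\nabla\log\nu|^2+\tfrac12|\nabla\log Z|^2\big)\Big)dx-2+O(t^{1/2}).
\]
Consequently, if its periodic spectrum is that of a homogeneous medium on some flat $3$-torus, then $\varepsilon$ and $\mu$ are constant.

\begin{proof}
Let $g=\nu^2dx^2$ and $\phi=\frac12\log Z$, and regard $E$ as a $1$-form. Then
\[
\varepsilon|E|^2dx=|E|_g^2\,e^{-2\phi}d\mathrm{vol}_g,\qquad
\mu^{-1}|\operatorname{curl}E|^2dx=|dE|_g^2\,e^{-2\phi}d\mathrm{vol}_g.
\]
The $\omega_j(0)^2$ are the nonzero eigenvalues of $\varepsilon^{-1}\operatorname{curl}\mu^{-1}\operatorname{curl}$. They are therefore the eigenvalues on coexact $1$-forms of the Hodge Laplacian with weight $e^{-2\phi}$. After conjugation by $e^{-\phi}$, the weighted Laplacians on functions and on $1$-forms become the Witten Laplacians
\[
\triangle_0=\nabla^*\nabla+V,\qquad
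\triangle_1=\nabla^*\nabla+V+\mathrm{Ric}+2\,\mathrm{Hess}\,\phi,
\]
where $V=|d\phi|_g^2-\tr\mathrm{Hess}\,\phi$. Their kernels have dimensions $1$ and $3$, so the Hodge decomposition gives
\[
\sum_je^{-t\omega_j(0)^2}=\Tr(e^{-t\triangle_1})-\Tr(e^{-t\triangle_0})-2.
\]
The integral of $\tr\mathrm{Hess}\,\phi$ vanishes. By \eqref{laplace}, the difference of the two traces is
\[
(4\pi t)^{-3/2}\int\Big(2-t\big(\tfrac23R+2|d\phi|_g^2\big)\Big)d\mathrm{vol}_g+O(t^{1/2}).
\]
Finally,
\[
R=-\nu^{-2}\big(4\operatorname{div}\nabla\log\nu+2|\nabla\log\nu|^2\big),
\]
so that $\int R\,d\mathrm{vol}_g=2\int\nu|\nabla\log\nu|^2dx$. This proves the expansion. For a homogeneous medium the coefficient of $t^{-1/2}$ vanishes by \eqref{flat}. So if the spectra agree, then $\nu$ and $Z$ are constant.
\end{proof}
\end{theorem}

\end{document}
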